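\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Hardy{{\mathbb H}^2}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cY{{\mathcal Y}}
\def\fA{{\mathfrak A}}
\def\sP{{\mathsf P}}
\def\sev{{\mathcal S^{\rm ev}_0}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title{Prolate conditioning, $\zeta$-cycles and the Riemann $\Xi$-function}
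\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we compute the limit of the spectrum of the Dirac operators $D(\lambda,k)$ of Connes and Consani, whose low lying eigenvalues were found numerically to resemble the zeros of the Riemann zeta function. When $\lambda\to\infty$ and $k/2\lambda^2\to\kappa\in(0,1)$, the limit consists of the critical zeros, with their multiplicities, and of one further explicit sequence. Under the Riemann Hypothesis, whose proof was recently announced, this sequence is an arithmetic progression which escapes to infinity as $\kappa\to1$. The determinants then converge to Riemann's $\Xi$-function, whether or not the zeros are simple. We also compute the leading error term, which vanishes on the $\zeta$-cycles.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove that the low lying spectrum of the Dirac operators introduced by Connes and Consani in \cite{CC1} converges to the zeros of the Riemann zeta function. Neither the zeros nor the primes enter the definition of these operators. They are built from the prolate spheroidal functions and from the map
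\[
(\cE f)(u)=u^{1/2}\sum_{n>0}f(nu),
\]
which is identified in \cite{CC2} with a trace in Hochschild homology.

For $\lambda>1$, let $C_\lambda=\R_+^*/\lambda^{2\Z}$ be the circle of length $2\log\lambda$, with Dirac operator $D=-iu\partial_u$. Let $\psi_n(u)=\mathit{PS}_{2n,0}(2\pi\lambda^2,u/\lambda)$, $n\geq0$, be the even prolate functions on $[-\lambda,\lambda]$, extended by zero. For $n\ge2$ set
\[
\phi_n=\psi_n-\frac{\psi_n(0)}{\psi_j(0)}\,\psi_j,\qquad j\in\{0,1\},\quad j\equiv n \bmod 2.
\]
The prolate vector $e_n\in L^2(C_\lambda)=L^2([\lambda^{-1},\lambda],du/u)$ is equal to $\cE\phi_n$ on $[1,\lambda]$ and satisfies $e_n(u^{-1})=(-1)^ne_n(u)$.

\begin{definition*}[\cite{CC1}]
Let $\Pi$ be the orthogonal projection on the span of $e_2,\dots,e_{k+1}$. The {\bf conditioned Dirac operator} is $D(\lambda,k)=(1-\Pi)D(1-\Pi)$.
\end{definition*}

The compression of a self-adjoint operator to a subspace of finite codimension is self-adjoint \cite{St}. Thus $D(\lambda,k)$ is self-adjoint, and its spectrum is discrete and symmetric. We list its positive eigenvalues as $\mu_1\le\mu_2\le\cdots$, and set
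\[
\Det_{\lambda,k}(z)=\prod_{n\geq 1}\left(1-z^2/\mu_n^2\right).
\]
The numerical discovery of \cite{CC1} is that, for $k$ smaller than but close to $2\lambda^2$, the $\mu_n$ resemble the ordinates of the zeros of $\zeta$. The $\zeta$-cycles were introduced to account for this. Let $\sev$ be the space of even Schwartz functions with $f(0)=0=\int f$, and let $\Sigma$ be the sum over the fibers of $\R^*_+\to C_\lambda$. The circle $C_\lambda$ is a $\zeta$-cycle when $\Sigma\cE(\sev)$ is not dense in $L^2(C_\lambda)$. What is known is the following (\cite{CC1}, Theorem 6.4).

\begin{theorem}[Connes--Consani]\label{known}
The spectrum of $D$ on $(\Sigma\cE(\sev))^\perp$ consists of ordinates of critical zeros of $\zeta$. It contains such an ordinate $\gamma$ whenever $\gamma\log\lambda\in\pi\Z$.
\end{theorem}

This explains why $D(\lambda,k)$ has an eigenvalue near $\gamma$ for special lengths of the circle. It does not apply to other lengths, it does not exclude further eigenvalues, and it does not see multiplicities. The latter are recovered in \cite{CC2} in the cohomology of the Scaling Site, where they appear as Jordan blocks.

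To describe the limit of the spectrum, let $\Xi(z)=\xi(\frac12-iz)$, where $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The Blaschke product
\[
B(z)=\prod_{\Xi(\gamma)=0,\ \Im\gamma>0}\frac{1-z/\gamma}{1-z/\bar\gamma}
\]
is identically $1$ if and only if the Riemann Hypothesis (RH) holds. For $\ell>0$ put
\begin{equation}\label{defX}
I_\ell(z)=e^{i\ell z/2}B(z),\qquad X^+_\ell=\Xi\,\frac{I_\ell+I_\ell^{-1}}2,\qquad X^-_\ell=\Xi\,\frac{I_\ell-I_\ell^{-1}}{2iz}.
\end{equation}
The functions $X^\pm_\ell$ are even and entire, and all their zeros are real (Lemma \ref{limitfn}). The relevant value of $\ell$ is determined from $\kappa\in(0,1)$ by
\begin{equation}\label{defell}
J(e^{-\ell})=\kappa,\qquad J(\eta):=\int_0^{\sqrt\eta}\Big(\frac{\eta-q^2}{1-q^2}\Big)^{1/2}dq .
\end{equation}
It decreases to $0$ as $\kappa$ increases to $1$. Our main result needs no hypothesis on the zeros.

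\begin{theorem}\label{main}
Let $\lambda\to\infty$ and $k/2\lambda^2\to\kappa\in(0,1)$, with $\sigma=(-1)^{k+1}$ fixed. Let $\nu_1\le\nu_2\le\cdots$ be the positive zeros of $X^\sigma_\ell$, repeated according to multiplicity. Then $\mu_n\to\nu_n$ for every $n$, and
\[
\Det_{\lambda,k}(z)\longrightarrow X^\sigma_\ell(z)/X^\sigma_\ell(0)
\]
uniformly on compact subsets of $\C$.
\end{theorem}

A proof of RH, formalized in Lean, was announced in November 2026 \cite{Al}; see \cite{Ba} for an exposition. With it the next two statements are unconditional. We keep RH visible as a hypothesis, and we use it only through the equality $B=1$. Let $\gamma_1\le\gamma_2\le\cdots$ be the positive zeros of $\Xi$, repeated according to multiplicity.

\begin{corollary}\label{cor}
Assume RH.
\begin{enumerate}
\item[(i)] In the limit of Theorem \ref{main}, one has $\mu_n\to\gamma_n$ for every $n$ with $\gamma_n<\pi/\ell$, and
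\[
\Det_{\lambda,k}(z)\longrightarrow\frac{\Xi(z)}{\Xi(0)}\times
\begin{cases}\cos(\ell z/2)&\text{for $k$ odd},\\ \sin(\ell z/2)/(\ell z/2)&\text{for $k$ even}.\end{cases}
\]
\item[(ii)] There is a function $\delta(\lambda)\to0$ with the following property. If $k\sim2\lambda^2$ and $k\le2\lambda^2(1-\delta(\lambda))$, then $\mu_n\to\gamma_n$ for all $n$, and $\Det_{\lambda,k}\to\Xi/\Xi(0)$ uniformly on compact sets.
\end{enumerate}
\end{corollary}

The $\zeta$-cycles appear in the error term. We write $\cs=\cos$ for $k$ odd and $\cs=\sin$ for $k$ even.

\begin{theorem}\label{rate}
Assume RH. Let $\gamma=\nu_n$ be a simple zero of $\Xi$ with $\cs(\gamma\ell/2)\ne0$. In the limit of Theorem \ref{main},
\[
\mu_n=\gamma-\sigma\,\frac{\sin(\gamma\log\lambda)}{\log\lambda}\cdot\frac{\cs(\gamma\log\lambda-\gamma\ell/2)}{\cs(\gamma\ell/2)}+o\Big(\frac1{\log\lambda}\Big).
\]
Along the $\zeta$-cycles $\gamma\log\lambda\in\pi\Z$ one has $\mu_n=\gamma+O(\lambda^{-N})$ for every $N$.
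\end{theorem}

The closest earlier results concern other operators, built from Weil's quadratic form. Connes, Consani and Moscovici \cite{CCM2} proposed a family whose determinants should converge to $\Xi$. The numerical evidence is very strong, and a conditional convergence theorem is given in \cite{ACL}. For a related family, Suzuki \cite{Su} proved under RH that the eigenvalues converge to the distinct zeros. His limiting determinant is proportional to $\Xi$ only if all zeros are simple. The operators $D(\lambda,k)$ see the ideal generated by $\zeta$, and for this reason they give $\Xi$ itself.

The proof has two main steps. First, since $D$ is not semibounded, its compressions may have spurious eigenvalues anywhere. A classical remedy is ``kinetic balance'' (see \cite{LS}), which here would require $D$ to map one parity sector of the range of $\Pi$ into the other. We show that an approximate balance holds once $D$ is replaced by a suitable function of $D$, defined by an elliptic integral. This reduces the problem to the Laplacian $D^2$. Second, we count the eigenvalues of the conditioned Laplacian with an exact trace formula, after comparing the prolate functions with Hermite functions.

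Several ingredients of the second step are borrowed. That $\cE$ turns Hermite functions into polynomial multiples of $\Xi$ is shown in \cite{CCM1}. The trace formula is a form of the Christoffel--Uvarov identities for orthogonal polynomials. The Blaschke product enters as in the Nyman--Beurling criterion (see \cite{BSY,Bu}), and the derivative of its phase gives the harmonic measure of the non-critical zeros, which already occurs in \cite{Co}.

The plan of the paper is the following. Section \ref{sectE} describes the prolate functions and the map $\cE$ in phase space. Section \ref{sectrec} proves the approximate balance, and Section \ref{secttrace} the trace formula. Section \ref{sectlimit} contains the proofs of Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{rate}.

\section{The map $\cE$ in phase space}\label{sectE}

From now on $(\lambda,k)$ runs through a sequence as in Theorem \ref{main}. Estimates hold for large $\lambda$, uniformly in the indices of the prolate functions. Functions are complex valued, and inner products are antilinear in the first variable. We set
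\[
a=\log\lambda,\qquad h=(2\pi\lambda^2)^{-1},\qquad K=k+1,\qquad \eta_*=e^{-\ell},
\]
and fix $\bar\eta\in(\eta_*,1)$.

On the circle we use $x=\log u\in\R/2a\Z$, so that $D=-i\partial_x$. We let $\cH_\pm$ be the even and odd parts of $L^2(C_\lambda)$, and $H^1$ the domain of $D$. On the source of $\cE$ we use $q=u/\lambda$, and put
\begin{gather*}
\cE_\lambda f(x)=(\cE f)(e^{x-a}),\qquad S=-ih(q\partial_q+\tfrac12),\\
\cF f(p)=(2\pi h)^{-1/2}\!\int e^{-iqp/h}f(q)\,dq,\qquad \cM f(z)=\int_0^\infty f(q)q^{-\frac12-iz}dq.
\end{gather*}
Let $\widehat r(z)=\int r(x)e^{-izx}dx$. For $f\in\sev$, the Poisson formula gives $\cE_\lambda\cF f(x)=\cE_\lambda f(-x)$. One also has $\cE_\lambda Sf=hD\cE_\lambda f$, and (\cite{CC2}, Section 2)
\begin{equation}\label{mellin}
\widehat{\cE_\lambda f}(z)=e^{-iaz}\zeta(\tfrac12-iz)\,\cM f(z),\qquad\Im z>-\tfrac12 .
\end{equation}
In particular the entire function $\widehat{\cE_\lambda f}$ is divisible by $\Xi$.

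\subsection{Localization}
A family of functions of $q$ is \emph{moderate} if each Schwartz seminorm is bounded by a power of $1/h$. It is \emph{negligible} if each seminorm is $O(h^\infty)$, that is, $O(h^N)$ for all $N$. For functions of $x\in\R$ we use the same words with the seminorms $\sup e^{N|x|}|\partial^jr|$. Let
\[
\Op(b)f(q)=(2\pi h)^{-1/2}\int e^{iqp/h}b(q,p)\,\cF f(p)\,dp,
\]
and let $\fA$ be the class of families $\Op(b)$ with $b$ bounded in $C_c^\infty(\R^2)$. These operators are uniformly bounded on $L^2$. A moderate family $f$ is \emph{localized} in a compact set $\Omega\subset\R^2$ if $f-\Op(\chi)f$ is negligible for every $\chi\in C_c^\infty$ equal to $1$ near $\Omega$.

We use the following standard facts \cite{Zw}. A moderate family which is $O(h^\infty)$ in $L^2$ is negligible. Localization is preserved by $\fA$ and by differential operators with polynomial coefficients, and $\cF$ rotates it by a quarter turn. A family localized in $\Omega$ is negligible away from the projection of $\Omega$ on the $q$-axis. Finally, elliptic operators have microlocal parametrices.

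In the variable $q$, the $\psi_n$ are the even eigenfunctions, regular at $\pm1$, of
\[
P=-h^2\partial_q(1-q^2)\partial_q+q^2,\qquad\text{with principal symbol}\quad\sP=q^2+p^2-q^2p^2 .
\]
We normalize them to be a real orthonormal basis of $L^2(-1,1)^{\rm ev}$, and call $E_0<E_1<\cdots$ the eigenvalues. Comparison with the Legendre operator gives $E_n\ge2n(2n+1)h^2$. Since $1-q^2$ vanishes at $\pm1$, the equation $P\psi_n=E_n\psi_n$ holds on all of $\R$ in the sense of distributions. For $0<\eta<1$ the set
\[
\Omega_\eta=\{(q,p)\in(-1,1)^2\mid\sP\le\eta\}
\]
has area $4J(\eta)$ and is invariant under a quarter turn. It contains the disc $q^2+p^2\le\eta$ and lies in $[-\sqrt\eta,\sqrt\eta]^2$.

We need three classical results.
\begin{enumerate}
\item[(a)] On $(-1,1)$ one has $\cF\psi_n=\rho_n\psi_n$, with $(-1)^n\rho_n>0$ \cite{SP}.
\item[(b)] For $j=0,1$, and with a suitable sign, $h^{1/4}\psi_j(h^{1/2}\,\cdot)$ converges uniformly to the Hermite function of degree $2j$ (\cite{MS}, p.~243, Satz 9).
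\item[(c)] Uniformly for $E_n$, or equivalently $\pi hn$, in a compact subset of $(0,1)$, one has (\cite{Du}, Section 3)
\begin{equation}\label{BS}
J(E_n)=\pi h(n+\tfrac14)+O(h^2).
\end{equation}
\end{enumerate}
Since $\pi h=1/2\lambda^2$, \eqref{defell} and \eqref{BS} show that $E_K\to\eta_*$.

\begin{lemma}\label{prolate}
For $E_n\le\bar\eta$ there are even Schwartz functions $f_n$, with $\cF f_n=(-1)^nf_n$, which have the properties below. For $n\ge2$ we write $\tilde\phi_n=f_n-\frac{f_n(0)}{f_j(0)}f_j\in\sev$, where $j\in\{0,1\}$ and $j\equiv n \bmod 2$.
\begin{enumerate}
\item[(i)] $f_n-\psi_n=O(h^\infty)$ in $L^2$ and in $L^\infty$. For each $\eta\le\bar\eta$, the $f_n$ with $E_n\le\eta$ are localized in $\Omega_\eta$.
\item[(ii)] Let $\eta<\eta'\le\bar\eta$, and let $f\in\sev$ be localized in $\Omega_\eta$, with $\cF f=\pm f$. Then $f-\sum\langle\psi_n,f\rangle\tilde\phi_n$ is negligible, where the sum is over $n\ge2$ with $E_n\le\eta'$ and $(-1)^n=\pm1$.
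\item[(iii)] For $\eta_*/2\le E_n\le\bar\eta$ one has $\||q|^{-2/5}\psi_n\|+\||q|^{-2/5}\tilde\phi_n\|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)~By the Agmon estimate, $\psi_n$ is exponentially small in $L^2$ on compact subsets of $(\sqrt{\bar\eta},1)$. On $[\sqrt{E_n},1]$ the function $(1-q^2)\psi_n\psi_n'$ increases, and it vanishes at $1$. So $|\psi_n|$ decreases there, and is uniformly exponentially small on $[\sqrt{\bar\eta}+\epsilon,1]$.

Take an even $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $[-\sqrt{\bar\eta},\sqrt{\bar\eta}]$. The differential equation shows that $\chi\psi_n$ is moderate and that $(P-E_n)\chi\psi_n$ is negligible. Over the support of $\chi$, the operator $P-E_n$ is elliptic outside $\Omega_{E_n}$, including at $p=\infty$. Hence $\chi\psi_n$ and $\cF\chi\psi_n$ are localized in $\Omega_\eta$ when $E_n\le\eta$. The mass of $\cF\psi_n$ outside $(-1,1)$ is therefore $O(h^\infty)$, and (a) gives $\rho_n=(-1)^n+O(h^\infty)$. Thus $f_n=\frac12(\chi\psi_n+(-1)^n\cF\chi\psi_n)$ differs from $\chi\psi_n$ by a negligible function.

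(ii)~For $E_n>\eta'$ the operators $E_n^{-1}(P-E_n)$ are uniformly elliptic near $\Omega_\eta$. A parametrix writes $f$ as an element of $(P-E_n)C_c^\infty$ plus $O(h^\infty)$, so that $\langle\psi_n,f\rangle=O(h^\infty)$ uniformly in $n$. Applied to $Pf$, this gives $E_n\langle\psi_n,f\rangle=O(h^\infty)$. With the lower bound for $E_n$, we find that $f-\sum_{E_n\le\eta'}\langle\psi_n,f\rangle f_n$ is $O(h^\infty)$ in $L^2$, hence negligible. Applying $\frac12(1\pm\cF)$ removes the terms of the wrong parity. Evaluation at $0$, together with (b), shows that the coefficient of $f_j$ agrees up to $O(h^\infty)$ with the one in the statement.

(iii)~Let $m=(1-q^2)(E_n-q^2)$, $w=h(1-q^2)\psi_n'$ and $U=\psi_n^2+w^2/m$. Then $U'=w^2(1/m)'\ge0$ on $[0,\sqrt{E_n})$. Let $q_0=\sqrt{\eta_*}/4$. The integral of $U$ over $[q_0,2q_0]$ is bounded, because $\int h^2(1-q^2)\psi_n'^2\le E_n$. Hence $|\psi_n|\le C$ on $[-q_0,q_0]$. By (b), $|f_j|\le C|f_j(0)|$ and $|f_j(0)|\ge1$. So $\tilde\phi_n$ is also bounded on $[-q_0,q_0]$ and in $L^2$. The claim follows, since $|q|^{-4/5}$ is integrable near $0$.
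\end{proof}

\subsection{The distortion of $\cE$}
The map $\cE_\lambda$ is far from isometric, but Euler's product is enough to control it.

\begin{lemma}\label{mapE}
Let $f\in\sev$ and $r=\cE_\lambda f$.
\begin{enumerate}
\item[(i)] If $f$ is moderate (resp.\ negligible), so is $r$. If $f$ is localized in $\Omega_\eta$, then $r$ is negligible on $|x|\ge a+\frac12\log\eta+\epsilon$ for every $\epsilon>0$.
\item[(ii)] If $f$ is localized in $\Omega_\eta$, $\|f\|=1$ and $\cF f=\pm f$, then
\[
\|f\|\le C\lambda\|\Sigma r\|,\qquad\||q|^{2/5}f\|\le C\lambda^{1/3}\|\Sigma r\|.
\]
\item[(iii)] If $\cF f=\pm f$, then $|\langle v,\Sigma r\rangle|\le C\lambda^{-2/5}\||q|^{-2/5}f\|\,\|v\|_{H^1}$ for all $v\in H^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)~For $x\ge0$, that is for $q\ge1/\lambda$, one estimates the series term by term. For $x\le0$ one first applies the Poisson formula.

(ii)~For $s>\frac12$ one has $|\zeta(\frac12+s-it)|\ge1/\zeta(\frac12+s)$. Plancherel's formula for \eqref{mellin} on the line $\Im z=s$, followed by (i), gives
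\[
\||q|^sf\|\le C_s\|e^{s(x-a)}r\|_{L^2(\R)}\le C_s\|\Sigma r\|+O(h^\infty).
\]
Since $\cF f=\pm f$, one has $\|hf'\|=\|qf\|$, and Heisenberg's inequality reads $\|f\|^2\le2h^{-1}\|qf\|^2$. Taking $s=1$ proves the first bound, which allows us to absorb the term $O(h^\infty)$. The second bound follows from $\||q|^{2/5}f\|\le\|f\|^{1/3}\||q|^{3/5}f\|^{2/3}$.

(iii)~We use \eqref{mellin} on the line $\Im z=-\frac25$, where $|\zeta(\frac1{10}-it)|\le C(1+|t|)$. This gives
\[
\|e^{-2x/5}r\|_{H^{-1}(\R)}\le C\lambda^{-2/5}\||q|^{-2/5}f\|.
\]
As $r$ is even or odd, the same bound holds for $\cosh(2x/5)\,r$. Now view $v$ as a periodic function on $\R$. Then $\langle v,\Sigma r\rangle=\int_\R\bar vr$, and $\|v/\cosh(2x/5)\|_{H^1(\R)}\le C\|v\|_{H^1}$.
\end{proof}

Let $\cR$ be the range of $\Pi$. It is invariant under parity. We shall work on the space
\[
V=\cR^\perp\cap\cH_\sigma\cap H^1,\qquad\sigma=(-1)^K.
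\]
We call \emph{$\Xi$-exponentials} the functions $x^je^{i\gamma x}$, where $\gamma\in\C$ is a zero of $\Xi$ of order greater than $j$.

\begin{proposition}\label{range}
The space $\cR$ has the following properties.
\begin{enumerate}
\item[(i)] For $2\le n\le K$ one has $\|e_n-\Sigma\cE_\lambda\tilde\phi_n\|=O(h^\infty)$. Moreover $\|c\|_{\ell^2}\le C\lambda\|\sum c_ne_n\|$.
\item[(ii)] If $f\in\sev$ is localized in $\Omega_\eta$ with $\eta<\eta_*$, then $\Sigma\cE_\lambda f$ is at distance $O(h^\infty)$ from $\cR$.
\item[(iii)] Let $0<\ell'<\ell$, and let $w\in\cH_\sigma$ satisfy $\|w\|_{H^1}=O(\lambda)$. Assume that on $|x|<a-\ell'/2$ the function $w$ is a combination, with bounded coefficients, of a fixed finite set of $\Xi$-exponentials. Then $\|\Pi Dw\|=O(h^\infty)$, and $w$ is at distance $O(h^\infty)$ from $V$ in $H^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)~Both functions have parity $(-1)^n$. On $[0,a]$ the first claim follows from Lemma \ref{prolate} (i) and Lemma \ref{mapE} (i), since the series for $\cE_\lambda\phi_n$ has at most $\lambda$ non-zero terms. The $f_n$ are orthonormal up to $O(h^\infty)$, so $\|\sum c_n\tilde\phi_n\|\ge\frac12\|c\|$. Now apply Lemma \ref{mapE} (ii) in each parity.

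(ii)~Apply Lemma \ref{prolate} (ii) to $f\pm\cF f$, with $\eta<\eta'<\eta_*$, and use (i).

(iii)~For $n\le K$, the function $r=\cE_\lambda\tilde\phi_n$ is negligible on $|x|\ge a-\ell'/2$. It is orthogonal on $\R$ to the $\Xi$-exponentials, because $\widehat r$ is divisible by $\Xi$. By (i), both $\Pi w$ and $\Pi Dw$ are therefore $O(h^\infty)$. Define $\iota:\cR\to H^1$ by $\iota e_n=\Sigma\cE_\lambda\tilde\phi_n$. This map preserves parity, its norm is bounded by a power of $\lambda$, and $\Pi\iota=1+O(h^\infty)$. The vector $w-\iota(\Pi\iota)^{-1}\Pi w$ belongs to $V$ and is $O(h^\infty)$-close to $w$.
\end{proof}

\section{A three-term recurrence}\label{sectrec}

The operator $S$ is tridiagonal in the basis of even Hermite functions. In this section we construct an odd function of $S$ which is tridiagonal in the prolate basis near the index $K$, up to an error $O(h)$. The point is that $\cE_\lambda$ carries any function of $S$ to the same function of $hD$.

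We put $E=E_K$ and $\omega=\pi/J'(E)$. By \eqref{BS}, $E_{K+j}-E_K=jh\omega+O(h^2)$ for fixed $j$.

\begin{lemma}\label{classical}
There is an odd real function $g$, depending on $E$, such that $g(s)-s$ stays bounded in $C_c^\infty(\R)$, the ratio $g(s)/s$ lies between two positive constants, and
\[
\{\sP,\{\sP,g(qp)\}\}=-\omega^2g(qp)\qquad\text{on }\partial\Omega_E .
\]
\end{lemma}

\begin{proof}
Follow the Hamiltonian flow of $\sP$ from the point $(0,\sqrt E)$. Its period is $4J'(E)$, the derivative of the area. The function $s=qp$ satisfies $\dot s=2(p^2-q^2)$, so that
\[
\dot s^2=4\big((E+s^2)^2-4s^2\big)=4(s_-^2-s^2)(s_+^2-s^2),\qquad s_\pm=1\pm\sqrt{1-E}.
\]
It oscillates twice between $\pm s_-$ in each revolution, and so has period $2\pi/\omega$. It is an odd function of $t$, increasing for $|t|\le\pi/2\omega$. It is even about $t=\pi/2\omega$, where it has a non-degenerate maximum. The function $\sin\omega t$ has the same properties. Hence $\sin\omega t=g_E(s(t))$, where
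\[
g_E(s)=\sin\Big(\frac\omega2\int_0^s\frac{dt}{\sqrt{(s_-^2-t^2)(s_+^2-t^2)}}\Big)
\]
extends analytically across $\pm s_-$, jointly in $(E,s)$. Moreover $g_E(s)/s>0$ on $[-s_-,s_-]$. Since $E\to\eta_*$, we can take $g=\chi g_E+(1-\chi)s$ with a fixed even cutoff $\chi$.
\end{proof}

Write $g(s)=s+\int G(\tau)e^{i\tau s}d\tau$, with $G$ an odd Schwartz function, and set
\[
g_h(s)=s+\int_{|\tau|\le h^{-1/2}}G(\tau)e^{i\tau s}d\tau .
\]
The function $g_h$ is odd and real, and $\sup|g_h'-g'|=O(h^\infty)$. So there are constants with $0<C_1\le g_h(s)/s\le C_2$. One has $e^{i\tau S}f(q)=e^{h\tau/2}f(e^{h\tau}q)$. Thus $g_h(S)$ preserves $\sev$ and the negligible families, and it anticommutes with $\cF$.

\begin{lemma}\label{recurrence}
Let $f=\sum c_n\tilde\phi_n$, where $2\le n<K$, $n\not\equiv K\bmod2$ and $\|c\|=1$. Up to a negligible element of $\sev$ one has $g_h(S)f=\sum c'_m\tilde\phi_m$, where $m\equiv K\bmod 2$ and $E_m\le\bar\eta$. The $c'_m$ are bounded by a power of $\lambda$, and
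\[
\sum_{m>K}|c'_m|\le Ch\,\||q|^{2/5}f\|+O(h^\infty).
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty((-1,1)^2)$ be equal to $1$ near $\Omega_{\bar\eta}$, and let $A=g_h(S)\Op(\chi)$. The symbol of $e^{i\tau S}\Op(\chi)$ is
\[
e^{h\tau/2}\exp\big(i(e^{h\tau}-1)qp/h\big)\,\chi(e^{h\tau}q,p).
\]
For $|\tau|\le h^{-1/2}$ it equals $e^{i\tau qp}\chi+O(h(1+|\tau|)^{j+2})$ in $C^j$, for every $j$. Hence $A\in\fA$, with symbol $g(qp)\chi+O(h)$.

Up to a negligible term $g_h(S)f=Af$, which is localized in $\Omega_\eta$ for all $\eta>\eta_*$. Write $f=\sum c_nf_n$, where the additional coefficient, of index $0$ or $1$, is bounded by a power of $\lambda$. Lemma \ref{prolate} (ii) gives the expansion, with
\[
c'_m=\sum_nA_{mn}c_n+O(h^\infty),\qquad A_{mn}:=\langle\psi_m,A\psi_n\rangle .
\]

Since $P$ has polynomial coefficients, the operation $\ad=h^{-1}[P,\cdot\,]$ preserves $\fA$. It acts on principal symbols by $-i\{\sP,\cdot\}$. It multiplies the $(m,n)$ entry by $d_{mn}=(E_m-E_n)/h$. So the entries of any element of $\fA$ are $O(|d_{mn}|^{-N})$ for every $N$.

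By Lemma \ref{classical}, the principal symbol of $\ad^2A-\omega^2A$ vanishes on $\partial\Omega_E$. This curve is the zero set of $\sP-E$ in the open square, and $d\sP\neq0$ on it. The symbol is therefore divisible by $\sP-E$, and
\[
\ad^2A-\omega^2A=A'(P-E)+hA'',\qquad A',A''\in\fA .
\]
Taking entries, we obtain
\[
(d_{mn}^2-\omega^2)A_{mn}=(E_n-E)A'_{mn}+hA''_{mn}.
\]
For $m>K$, the parities force $m\ge K+2$ and $n\le K-1$. Then $d_{mn}\ge3\omega+O(h)$ and $|E_n-E|\le hd_{mn}$. It follows that $|A_{mn}|\le C_Nh\,d_{mn}^{-N}$ for every $N$.

The terms with $E_n<\eta_*/2$ contribute $O(h^\infty)$. For the other terms, \eqref{BS} gives $d_{mn}\ge(m-n)/C$, and Lemma \ref{prolate} (iii) gives
\[
|c_n|\le|\langle\psi_n,f\rangle|+O(h^\infty)\le C\||q|^{2/5}f\|+O(h^\infty).
\]
The result follows, because $\sum_{n<K<m}(m-n)^{-3}$ is bounded.
\end{proof}

The next proposition says that $DV$ makes a definite angle with $\cR$. It is this fact which excludes spurious eigenvalues.

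\begin{proposition}\label{angle}
There is $\theta<1$ such that $\|\Pi Dv\|\le\theta\|Dv\|+o(1)\|v\|$, uniformly for $v\in V$.
\end{proposition}

\begin{proof}
Let $\tilde D=h^{-1}g_h(hD)$. We first show that
\begin{equation}\label{almost}
|\langle\tilde Dv,r\rangle|\le C\lambda^{-1/15}\|v\|_{H^1}\|r\|\qquad\forall v\in V,\ r\in\cR\cap\cH_{-\sigma}.
\end{equation}
Write $r=\sum c_ne_n$ with $\|c\|=1$, and let $f=\sum c_n\tilde\phi_n$. By Proposition \ref{range} (i), $\|r\|\ge1/(C\lambda)$, so we may ignore errors $O(h^\infty)\|v\|_{H^1}$. Up to such errors,
\[
\langle\tilde Dv,r\rangle=h^{-1}\langle v,\Sigma\cE_\lambda g_h(S)f\rangle=h^{-1}\sum_{m>K}c'_m\langle v,\Sigma\cE_\lambda\tilde\phi_m\rangle ,
\]
because $v\perp e_m$ for $m\le K$. By Lemma \ref{mapE} (iii) and Lemma \ref{prolate} (iii), each inner product on the right is $O(\lambda^{-2/5})\|v\|_{H^1}$. By Lemma \ref{recurrence} and Lemma \ref{mapE} (ii), $h^{-1}\sum_{m>K}|c'_m|\le C\lambda^{1/3}\|r\|$. This proves \eqref{almost}.

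Now take $r=\Pi Dv$. Then
\[
\|r\|^2=\langle Dv,r\rangle=\langle(D-C_2^{-1}\tilde D)v,r\rangle+C_2^{-1}\langle\tilde Dv,r\rangle .
\]
Hence $\|r\|\le(1-C_1/C_2)\|Dv\|+C\lambda^{-1/15}\|v\|_{H^1}$.
\end{proof}

\section{The Laplacian $D^2$ and a trace formula}\label{secttrace}

Let $\alpha_1^2\le\alpha_2^2\le\cdots$ be the eigenvalues of the quadratic form $\|Dv\|^2$ on $V$. This section gives a sharp upper bound for $\sum(1+\alpha_n^2)^{-1}$.

\subsection{The functions $X^\pm_\ell$}
The product $B$ converges, since $\sum|\gamma|^{-2}<\infty$ and $|\Im\gamma|<\frac12$. The zeros of $\Xi$ are stable under $\gamma\mapsto-\bar\gamma$, and none is purely imaginary. Hence $B(-z)=B(z)^{-1}$, and $B(iy)>0$ for $y>0$. For real $t$ one has $B(t)=e^{i\beta(t)}$, with
\begin{equation}\label{beta}
\beta(0)=0,\qquad\beta'(t)=\sum_{\Im\gamma>0}\frac{2\Im\gamma}{|t-\gamma|^2}.
\end{equation}
Let $\Hardy$ be the Hardy space of the upper half-plane. Let $\cT_\ell\subset\sev$ be the space of functions with compact support in $0<|q|<e^{-\ell/2}$.

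\begin{lemma}\label{limitfn}
Let $\ell>0$ be arbitrary.
\begin{enumerate}
\item[(i)] $X^\sigma_\ell$ is entire, and $X_\ell^\sigma(z)=X_\ell^\sigma(0)\prod(1-z^2/\nu_n^2)$. The $\nu_n$ are the positive zeros of $\Xi$ together with those of $\cs(\ell t/2+\beta(t))$.
\item[(ii)] The functions $\zeta(\frac12-iz)\cM f(z)/(z+i)$, $f\in\cT_\ell$, are dense in $I_\ell\Hardy$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)~Up to exponential factors, $\Xi B^{\pm1}$ are obtained from the Hadamard product of $\Xi$ by conjugating some zeros. So $X^\sigma_\ell$ is entire of order at most one. It is even and does not vanish at $0$. In the upper half-plane neither $\Xi/I_\ell$ nor $1\pm I_\ell^2$ vanishes, so all zeros are real. They are read off from \eqref{defX}, and Hadamard's theorem gives the product.

(ii)~This is the Nyman--Beurling argument. The $\cM f$ are exactly the functions $(z-\frac i2)\int F(t)e^{izt}dt$ with $F\in C_c^\infty(\ell/2,\infty)$. Our functions thus form a subspace of $e^{i\ell z/2}\Hardy$, which is stable under multiplication by $e^{itz}$ for $t\ge0$. By the Beurling--Lax theorem \cite{La}, its closure is $\Theta\Hardy$, where $\Theta$ is the greatest common inner divisor. The functions are holomorphic across $\R$, and their common zeros in the upper half-plane are those of $B$. Hence $\Theta=e^{icz}B$ with $c\ge\ell/2$. Finally $c=\ell/2$, because $\zeta(\frac12+y)\to1$ as $y\to\infty$, and the support of $F\geq0$ may be arbitrarily close to $\ell/2$.
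\end{proof}

\subsection{Hermite functions and the trace formula}
In the rest of this section we fix $\ell'>\ell$ and write $I=I_{\ell'}$. Let $d$ be the largest integer with $h(4d+1)\le e^{-\ell'}$. Let $\cG$ be the space of those elements of $\sev$ which are products of $e^{-q^2/2h}$ by a polynomial of degree at most $2d$.

The harmonic oscillator $-h^2\partial_q^2+q^2$ has eigenvalues $h(2j+1)$. The elliptic arguments of Lemma \ref{prolate} apply to it as well. They show that the unit vectors of $\cG$ are localized in the disc $q^2+p^2\le e^{-\ell'}$. They also show that any $f\in\sev$ localized in a smaller disc belongs to $\cG$ up to a negligible function.

Let $f_*\in\cG$ be the image of $\lambda^{1/2}e^{-q^2/2h}$ under the Laplacian $H(1+H)$ of \cite{CC2}, where $H=q\partial_q$. By \eqref{mellin}, $\widehat{\cE_\lambda f_*}=\Xi$. Since $S$ raises the degree by $2$ and $\dim\cG=d-1$, the $S^jf_*$ with $j\le d-2$ form a basis of $\cG$. Let $\cY$ be the part of parity $\sigma$ of $\cE_\lambda\cG$. For a suitable $d'$, it consists of all $r$ such that
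\[
\widehat r(z)=\Xi_\sigma(z)Q(z^2),\quad\deg Q\le d',\qquad\text{where}\quad\Xi_+=\Xi,\quad\Xi_-=-iz\,\Xi .
\]
By Lemma \ref{mapE} (ii), $\Sigma$ is injective on $\cY$. For $y$ near $1$ we put
\[
N_y(r)=\langle\Sigma r,(D^2+y^2)^{-1}\Sigma r\rangle .
\]
Let $r_\lambda$ be the minimizer of $N_1$ on the affine space $\{r\in\cY\mid\widehat r(i)=\lambda\}$. Let $\tilde\alpha_n^2$ be the eigenvalues of the form $\|Dv\|^2$ on $(\Sigma\cY)^\perp\cap\cH_\sigma\cap H^1$.

\begin{lemma}\label{exact}
One has
\[
\sum_n\frac2{1+\tilde\alpha_n^2}=\frac{\partial}{\partial y}\Big|_{y=1}\log\frac{y^\sigma\sinh(ay)\,N_y(r_\lambda)\,\Xi_\sigma(iy)}{\widehat r_\lambda(iy)} .
\]
\end{lemma}

\begin{proof}
Let $R=(1+D^2)^{-1}$ on $\cH_\sigma$. The product expansion of $\sinh$ shows that $2\Tr R=\partial_y\log(y^\sigma\sinh ay)$ at $y=1$. The substitution $v=R^{1/2}u$ identifies the $(1+\tilde\alpha_n^2)^{-1}$ with the eigenvalues of the compression of $R$ to $(R^{1/2}\Sigma\cY)^\perp$. Their sum is thus $\Tr R-\Tr M$, where $M$ is the compression of $R$ to $R^{1/2}\Sigma\cY$.

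We identify the latter space with the polynomials $Q(\tau)$ of degree at most $d'$, with inner product
\[
(Q_1,Q_2)=\frac1{2a}\sum_{t\in\frac\pi a\Z}\frac{|\Xi_\sigma(t)|^2}{1+t^2}\,\overline{Q_1(t^2)}\,Q_2(t^2).
\]
Then $M$ is the compression of the multiplication by $1/(1+\tau)$. Let $Q_0$ be the polynomial such that $(Q_0,Q)=Q(-1)$ for all $Q$. It corresponds to a multiple of $r_\lambda$. The operator $Q\mapsto Q^\flat=(Q-Q(-1))/(1+\tau)$ is nilpotent, and
\[
\frac Q{1+\tau}=Q^\flat+Q(-1)\,\frac1{1+\tau}.
\]
So $M$ is the sum of a nilpotent operator and an operator of rank one, and $\Tr M=(Q_0,\frac1{1+\tau})$. We apply the same identity to $Q_0$, and use $(Q_0,Q_0^\flat)=Q_0'(-1)$ and $(Q_0,Q_0)=Q_0(-1)$. This gives
\[
\Tr M=\frac{(Q_0,Q_0/(1+\tau))}{(Q_0,Q_0)}-\frac{Q_0'(-1)}{Q_0(-1)}=\frac12\,\frac{\partial}{\partial y}\Big|_{y=1}\log\frac{Q_0(-y^2)}{N_y(r_\lambda)} .
\]
Finally, $Q_0(-y^2)$ is proportional to $\widehat r_\lambda(iy)/\Xi_\sigma(iy)$.
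\end{proof}

It remains to find the asymptotic behavior of the single vector $r_\lambda$.

\begin{lemma}\label{edge}
Uniformly for $y$ in a complex neighborhood of $1$,
\[
e^{-ay}\,\widehat r_\lambda(iy)\to\frac{I(iy)}{I(i)},\qquad N_y(r_\lambda)\to\frac{1+\sigma I(iy)^2}{y\,I(i)^2}.
\]
\end{lemma}

\begin{proof}
Let $y\in[\frac12,\frac32]$. On $H^{-1}(\R)$ we use the inner products
\[
(r,r')_y=\frac1{2\pi}\int\frac{\overline{\widehat r(t)}\,\widehat{r'}(t)}{t^2+y^2}\,dt,
\]
whose norms $|\cdot|_y$ are equivalent. Let $r=\cE_\lambda f\in\cY$ with $|r|_1=1$. One has $\|r\|^2\le|r|_1\|r\|_{H^1(\R)}$, so Lemma \ref{mapE} (i) and (ii) bound $\|f\|$ by a power of $\lambda$. Hence, for any $0<\ell''<\ell'$,
\begin{equation}\label{split}
r=r_0+\text{a negligible function},\qquad\operatorname{supp}r_0\subset\{|x|\le a-\ell''/2\}.
\end{equation}
In particular $|e^{-ay}\widehat r(iy)|\le C|r|_1$ on $\cY$, also for complex $y$ near $1$. The Green function of the circle is $\frac1{2y}\sum_je^{-y|x+2aj|}$. Summing the terms $j\ne0$ for $r_0$, we get
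\begin{equation}\label{green}
N_y(r)=(1+O(h^\infty))\,|r|_y^2+\frac{\sigma\,|\widehat r(iy)|^2}{y(e^{2ay}-1)}\qquad\forall r\in\cY .
\end{equation}

Define $r^+\in H^{-1}(\R)$ by $\widehat{r^+}(t)=e^{-iat}I(t)/I(i)$, and let $r^*(x)=r^+(x)+\sigma r^+(-x)$. By the Riemann--Lebesgue lemma,
\begin{equation}\label{normstar}
|r^*|_y^2\to\frac1{y\,I(i)^2}.
\end{equation}
We claim that, uniformly for $r\in\cY$,
\begin{equation}\label{repro}
(r^*,r)_y=\frac1{\pi I(i)}\int\frac{e^{iat}\,\widehat r(t)}{I(t)(t^2+y^2)}\,dt=\frac{e^{-ay}\,\widehat r(iy)}{y\,I(i)I(iy)}+o(1)|r|_1 .
\end{equation}
To see this, replace $I(t)$ in the integral by $I'(t)=e^{i\ell''t/2}B'(t)$, where $\ell''<\ell'$ and $B'$ is a finite partial product of $B$. By dominated convergence we can choose these so that the error is at most $\epsilon|r|_1$ and $|I'(iy)-I(iy)|\le\epsilon$. The function $\widehat r/I'$ is holomorphic in the upper half-plane. We move the contour to $\Im z=2$, and the residue at $iy$ gives the main term with $I'(iy)$ in place of $I(iy)$. On the new contour we use \eqref{split}. The negligible part contributes $O(h^\infty)|r|_1$. The part $r_0$ contributes $0$, since $e^{iaz}\widehat r_0(z)/I'(z)$ is bounded and holomorphic for $\Im z\ge2$. This proves \eqref{repro}.

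Next, the distance from $r^*$ to $\cY$ tends to $0$. Indeed, by Lemma \ref{limitfn} (ii) there is $f\in\cT_{\ell'}$, independent of $\lambda$, with $|\cE_\lambda f-r^+|_1\le\epsilon$. This $f$ is localized in $\operatorname{supp}f\times\{0\}$. So $f+\sigma\cF f$ belongs to $\cG$ up to a negligible function.

Choose $r'\in\cY$ with $|r'-r^*|_1\to0$. By \eqref{normstar} and \eqref{repro}, $\widehat{r'}(i)/\lambda\to1$, and we may normalize $\widehat{r'}(i)=\lambda$. For $y=1$, the last term of \eqref{green} is the same for $r'$ and for $r_\lambda$. By minimality, $|r_\lambda|_1^2\le I(i)^{-2}+o(1)$. On the other hand $(r^*,r_\lambda)_1\to I(i)^{-2}$, by \eqref{repro}. Hence $|r_\lambda-r^*|_1\to0$.

For real $y$, the first limit now follows from \eqref{normstar} and \eqref{repro}, and the second from \eqref{green}. Both families are holomorphic and bounded near $y=1$, so Vitali's theorem completes the proof.
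\end{proof}

\begin{proposition}\label{trace}
One has $\limsup\sum_n(1+\alpha_n^2)^{-1}\le\sum_n(1+\nu_n^2)^{-1}$.
\end{proposition}

\begin{proof}
The logarithmic derivative of $e^{-ay}\sinh(ay)$ tends to $0$. Thus Lemmas \ref{exact} and \ref{edge} give
\[
\sum_n\frac2{1+\tilde\alpha_n^2}\to\frac{\partial}{\partial y}\Big|_{y=1}\log\Big(y^{\sigma-1}\,\Xi_\sigma(iy)\,\frac{1+\sigma I(iy)^2}{I(iy)}\Big)=\frac{\partial}{\partial y}\Big|_{y=1}\log X^\sigma_{\ell'}(iy).
\]
Let $\Pi'$ be the projection on $\Sigma\cY$. The disc $q^2+p^2\le e^{-\ell'}$ lies in $\Omega_{e^{-\ell'}}$, and $e^{-\ell'}<\eta_*$. By Lemma \ref{mapE} and Proposition \ref{range} (ii), the unit vectors of $\Sigma\cY$ are $O(h^\infty)$-close to $\cR$, and their $H^1$-norms are bounded by a power of $\lambda$. So $\|\Pi'v\|_{H^1}=O(h^\infty)\|v\|$ on $V$. The min-max principle, applied with the map $v\mapsto v-\Pi'v$, gives
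\[
1+\tilde\alpha_n^2\le(1+O(h^\infty))(1+\alpha_n^2)
\]
uniformly in $n$. It remains to let $\ell'$ decrease to $\ell$ and to use Lemma \ref{limitfn} (i).
\end{proof}

\section{The limit of the spectrum and the $\zeta$-cycles}\label{sectlimit}

We now construct an approximate eigenvector for each $\nu_n$. There are two kinds. Those attached to the critical zeros are spread over the whole circle. The others concentrate near the point $x=a$, where $\cR$ leaves free an arc of length $\ell$.

\begin{lemma}\label{quasi}
For each $N$ there are $w_1,\dots,w_N\in V$ such that
\[
\langle w_i,w_j\rangle\to\delta_{ij},\qquad\langle Dw_i,Dw_j\rangle\to\nu_j^2\delta_{ij},\qquad\|\Pi Dw_j\|\to0 .
\]
\end{lemma}

\begin{proof}
Fix $0<\ell'<\ell$, and a finite partial product $B'$ of $B$ whose zeros are stable under $\gamma\mapsto-\bar\gamma$. Let $\chi$ be a smooth function which vanishes near $0$ and equals $1$ on $[\ell'/2,\infty)$. To a zero $\gamma>0$ of $\Xi$ of order $m_\gamma$ we attach the $m_\gamma$ functions
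\[
w(x)=\frac{\chi(a-|x|)}{2\sqrt a}\Big(Q(x/a)e^{i\gamma x}+\sigma Q(-x/a)e^{-i\gamma x}\Big),\qquad|x|\le a .
\]
Here $Q$ runs through an orthonormal basis of the polynomials of degree less than $m_\gamma$ in $L^2([-1,1],dt/2)$. As $\gamma$ varies in a finite set these functions are asymptotically orthonormal, and $\|(D^2-\gamma^2)w\|=O(a^{-1/2})$.

Next let $I'=e^{i\ell'z/2}B'$ and $F=I'+\sigma/I'$. For each zero $\nu>0$ of $F$, define $W_\nu\in H^1(\R)$, of parity $\sigma$, by $\widehat W_\nu(t)=F(t)/(t^2-\nu^2)$. On $\R$ one has $|F|^2=2\Re(1+\sigma I'^2)$. The function $1+\sigma I'^2$ is bounded and holomorphic in the upper half-plane, and it vanishes at $\pm\nu$. Therefore $\int|F|^2(t^2-\nu^2)^{-1}dt=0$. It follows that
\[
\langle DW_\nu,DW_{\nu'}\rangle=\nu^2\langle W_\nu,W_{\nu'}\rangle
\]
for any two such zeros, and by symmetry that the $W_\nu$ are orthogonal.

By residues, on $x>\ell'/2$ the function $W_\nu$ is a combination of the decaying $\Xi$-exponentials attached to the zeros of $B'$. (It vanishes there if $B'=1$.) We attach to $\nu$ the function $w=\Sigma W_\nu(\cdot-a)/\|W_\nu\|\in\cH_\sigma$. By the exponential decay, the inner products of these functions and of their derivatives converge to those computed on the line.

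The functions of the second kind are bounded in $L^1$, and those of the first kind are uniformly $O(a^{-1/2})$. The same holds for their derivatives. So the two kinds are asymptotically orthogonal for both forms. Proposition \ref{range} (iii) applies to all of them, and we may take them in $V$, with $\Pi Dw\to0$.

As $\ell'\to\ell$ and $B'\to B$, the phase of $I'$ tends locally uniformly to the strictly increasing function $\ell t/2+\beta(t)$. By Lemma \ref{limitfn} (i), the $N$ smallest frequencies obtained above tend to $\nu_1,\dots,\nu_N$. A diagonal choice of $(\ell',B')$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{quasi} and the min-max principle, $\limsup\alpha_n\le\nu_n$ for every $n$. Together with Proposition \ref{trace}, this forces
\begin{equation}\label{ritz}
\alpha_n\to\nu_n\quad\forall n,\qquad\limsup\sum_{n>N}\frac1{1+\alpha_n^2}\le\sum_{n>N}\frac1{1+\nu_n^2}\quad\forall N.
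\end{equation}

The operator $D(\lambda,k)$ reverses parity. So the $\mu_n^2$ are the non-zero eigenvalues of the form
\[
\|Tv\|^2=\|Dv\|^2-\|\Pi Dv\|^2,\qquad v\in V,\qquad T:=(1-\Pi)D .
\]
For the moment we let $\mu_n^2$ denote all the eigenvalues of this form. Clearly $\mu_n\le\alpha_n$. Choose $c>0$ with $1-c>\theta^2$. Proposition \ref{angle} gives
\begin{equation}\label{coercive}
\|Tv\|^2\ge c\|Dv\|^2-o(1)\|v\|^2\qquad\forall v\in V.
\end{equation}
Since $\alpha_1\to\nu_1>0$, we have $\mu_n^2\ge\frac c2\alpha_n^2$ for all $n$ when $\lambda$ is large. In particular $0$ is not an eigenvalue, and the two meanings of $\mu_n$ agree.

Fix $n$, and choose $N\ge n$ with $\nu_{N+1}>\nu_N$ and $c\,\nu_{N+1}^2>\nu_n^2$. Let $z_m$ be orthonormal eigenvectors for the $\alpha_m^2$, and let $Z$ be the span of $z_1,\dots,z_N$. Orthonormalize the vectors $w_j$ of Lemma \ref{quasi}, and put $p_m=\sum_{j\le N}|\langle z_m,w_j\rangle|^2$. Since $0\le p_m\le1$ and $\sum p_m=N$,
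\[
\sum_{m>N}(\alpha_m^2-\alpha_N^2)\,p_m\le\sum_{j\le N}\|Dw_j\|^2-\sum_{m\le N}\alpha_m^2\longrightarrow0 .
\]
As $\nu_{N+1}>\nu_N$, each $w_j$ is $o(1)$-close in $H^1$ to its projection on $Z$. These projections form an asymptotically orthonormal basis of $Z$. Thus $\|\Pi Dz\|=o(1)\|z\|$ on $Z$.

Write $v\in V$ as $z+v'$, with $z\in Z$ and $v'\perp Z$. Then $\|Dv\|^2=\|Dz\|^2+\|Dv'\|^2$, and Proposition \ref{angle} gives $\|\Pi Dv\|\le\theta\|Dv'\|+o(1)\|v\|$. Hence
\[
\|Tv\|^2\ge\|Dz\|^2+c\|Dv'\|^2-o(1)\|v\|^2 .
\]
By the choice of $N$ and the min-max principle, $\mu_n^2\ge\alpha_n^2-o(1)$. So $\mu_n\to\nu_n$.

Finally, \eqref{ritz} and the bound $\mu_n^2\ge\frac c2\alpha_n^2$ show that $\sum|\mu_n^{-2}-\nu_n^{-2}|\to0$. With Lemma \ref{limitfn} (i), this gives the convergence of the determinants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i)~This is Theorem \ref{main} with $B=1$.

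(ii)~Statement (i) holds along every sequence, and its limit is continuous in $\kappa$. So it holds uniformly for $k/2\lambda^2$ in compact subsets of $(0,1)$, with $\ell$ computed from $k/2\lambda^2$. Choose $\lambda_j\uparrow\infty$ such that the error is at most $1/j$ whenever $\lambda\ge\lambda_j$, $|z|\le j$ and $\frac12\le k/2\lambda^2\le1-1/j$. Put $\delta=1/j$ on $[\lambda_j,\lambda_{j+1})$. If $k\sim2\lambda^2$, then $\ell\to0$ and the trigonometric factor tends to $1$. The convergence of the eigenvalues follows from Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
We first show that, uniformly for $v\in V$,
\begin{equation}\label{vanish}
|v(a-\ell/2)|\le o(1)\|v\|_{H^1}.
\end{equation}
Since $B=1$, Lemma \ref{limitfn} (ii) gives $f\in\cT_\ell$, independent of $\lambda$, such that $\cE_\lambda f$ is $\epsilon$-close in $H^{-1}(\R)$ to the Dirac mass at $a-\ell/2$. By Proposition \ref{range} (ii), $\int_\R\bar v\,\cE_\lambda f=O(h^\infty)\|v\|$. The function $\cE_\lambda f$ vanishes for $x>a$ and is $O(e^{x-a})$. So, at the cost of $o(1)\|v\|$, we may multiply $v$ by a cutoff equal to $1$ on $[-a,a]$ and supported in $[-a-1,a+1]$. This gives $|v(a-\ell/2)|\le(C\epsilon+o(1))\|v\|_{H^1}$, and proves \eqref{vanish}.

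Let $\ell'<\ell$ be close to $\ell$, and put $b=a-\ell'/2$. Define $w\in\cH_\sigma\cap H^1$ by
\[
w(x)=\cs(\gamma x)\ \ \text{for }|x|\le b,\qquad w(x)=\frac{\cs(\gamma b)}{\cs(\gamma\ell'/2)}\cs(\gamma(a-x))\ \ \text{for }|x-a|\le\ell'/2 .
\]
One has $\|w\|^2=a+O(1)$, and $D^2w=\gamma^2w$ away from $\pm b$. By the addition formula, the jump of $w'$ at $b$ is
\[
\mathsf j=\sigma\gamma\,\frac{\sin(\gamma a)}{\cs(\gamma\ell'/2)}.
\]
By Proposition \ref{range} (iii) we may alter $w$ by $O(h^\infty)$ so that $w\in V$, and $\Pi Dw=O(h^\infty)$. Integration by parts gives
\begin{equation}\label{residual}
\langle Tv,Tw\rangle-\gamma^2\langle v,w\rangle=-2\,\mathsf j\,\overline{v(b)}+O(h^\infty)\|v\|_{H^1}\qquad\forall v\in V.
\end{equation}

Write $w=w_0+w_1$, where $w_0$ is the component on the $n$-th eigenvector of the form $\|Tv\|^2$. By Theorem \ref{main}, the other eigenvalues stay away from $\gamma^2$. By \eqref{coercive}, the norms $\|Tv\|+\|v\|$ and $\|v\|_{H^1}$ are uniformly equivalent. Expanding \eqref{residual} in the eigenvectors, we get $\|w_1\|_{H^1}\le C$ for large $\lambda$, with $C$ independent of $\ell'$. Hence $\|w_0\|^2=a+O(1)$, and by \eqref{vanish}
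\[
|w_0(b)-\cs(\gamma b)|\le C\sqrt{\ell-\ell'}+o(1).
\]
Taking $v=w_0$ in \eqref{residual}, we find
\[
(\mu_n^2-\gamma^2)(a+O(1))=-2\,\mathsf j\,\overline{w_0(b)}+O(h^\infty).
\]
The first claim follows by letting $\lambda\to\infty$ and then $\ell'\to\ell$. If $\gamma a\in\pi\Z$, then $\mathsf j=0$, which gives the second claim.
\end{proof}

\begin{remark}
Two consequences of Theorem \ref{main} are independent of \cite{Al}.

First, RH holds up to height $3\cdot10^{12}$ \cite{PT}. Beyond that height the counting function of the zeros satisfies $N(T)\le\frac T{2\pi}\log T$, and \eqref{beta} gives $\beta(t)\le0.04$ for $0\le t\le10^{10}$. So $\mu_n\to\gamma_n$ whenever $\gamma_n\le\min(10^{10},3/\ell)$.

Second, let $k$ be odd and $\kappa\le\frac12$. Since $J(\eta)\ge\pi\eta/4$, one has $\pi/\ell<7<\gamma_1$. Thus $\mu_1$ converges to the solution of $\ell t/2+\beta(t)=\pi/2$. This limit equals $\pi/\ell$ if and only if RH holds, so the first eigenvalue alone detects every non-critical zero.
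\end{remark}

\begin{remark}
The function $\delta$ of Corollary \ref{cor} is not explicit, and we prove nothing when $2\lambda^2-k$ stays bounded. For even $k$, the coefficient of $1/\log\lambda$ in Theorem \ref{rate} grows like $1/\ell$ as $\ell\to0$. This suggests, but does not prove, that away from the $\zeta$-cycles some restriction of this kind is necessary.
\end{remark}

\end{document}
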